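\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\One}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\major}{\operatorname{major}}
\newcommand{\qed}{\quad q.e.d.}

\begin{document}

\begin{center}
\large\bf
A short proof of non-Gibbsianness for eroders\\
with totally asymmetric noise
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a monotonic cellular automaton on $\{0,1\}^{\Z^d}$, $d>1$,
which erases every finite island of zeros, and add a noise that turns
zeros into ones with probability $\eps>0$. Under a further condition on
the velocities of fronts, Fern\'andez and Toom proved that every
invariant measure gives a sphere of ones of radius $L$ a probability at
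least $\exp(-CL^{d-1})$, and hence is not Gibbsian. We give a short,
self-contained proof, which also shows that the condition on velocities
is unnecessary. A least-squares problem provides a cone in space-time,
and noise along the edges of this cone fills it with ones.
\end{abstract}

{\bf Key words:} non-Gibbsian measures, cellular automata, invariant
measures, eroders, convex cones.

\section{Introduction}

The invariant measures of a random cellular automaton may or may not be
Gibbsian. They are Gibbsian when the noise is strong enough
\cite{LMS}. One way for them to fail, known from the voter model
\cite{LS}, is that large aligned regions are too likely. Fern\'andez
and Toom \cite{FT} found this phenomenon in a class of \emph{eroders}
with one-sided noise, which includes the North-East-Center (NEC)
majority model. Their main result, Theorem 4.1 of \cite{FT}, says that
the probability of a sphere of ones decays at most exponentially in its
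surface area. Ponselet \cite{Pon} later obtained a matching upper bound
for $d=2$ and weak noise. We know of no proof of the lower bound other
than the original one.

That proof starts from Toom's erosion criterion \cite{T76,T80}, which
it quotes. Two theorems of convex analysis and a minimality argument
then yield a family of affine functions. Along their level sets one
places a ``spider'' of ones, whose legs move and enclose a growing
polyhedron. A reduction in three cases, ending with a refinement of the
lattice, locates a sphere in this polyhedron. The legs must survive,
which requires a hypothesis on velocities. The hypothesis has two
alternative forms, each with its own construction.

In this paper we do without the spider. The deterministic rule already
advances the faces of the polyhedron, and it needs help only where two
faces meet. We let the noise supply this help at every step. It costs
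$O(L^{d-2})$ sites per step during $O(L)$ steps, which gives the
required total. No legs have to survive, so the hypothesis on
velocities and the division into cases disappear. The polyhedron itself
comes from minimizing a sum of squares. The whole proof occupies
Sections \ref{s.cone} and \ref{s.main} and quotes no result. In
particular, it includes the half of the erosion criterion that we need.

Several ingredients are borrowed. Growing a polyhedron bounded by
fronts is the idea of \cite{FT}. Describing an eroder by linear
functions with zero sum goes back to \cite{T80}; see also
\cite{Pon,SST}. Lemma \ref{l.toom} is Toom's, as is the idea of proving
it with a sum of convex sets \cite{T80,T95}. Nearest points are a
standard tool for separating convex sets. Our contribution is to place
the noise along the edges, and to obtain all the required geometry from
a single minimization.

\section{Simple examples}\label{s.ex}

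Two planar examples show the mechanism; the general proof does not
depend on them. In both, a deterministic rule is applied at all sites,
after which each zero independently becomes a one with probability
$\eps$. We write $\one_\Lambda$ for the event that all spins in
$\Lambda$ are ones, and $S_{a,L}$ for the (solid) sphere of lattice
points within distance $L$ of $a$. Consider the triangles
\[
 T_n=\{i\in\Z^2:\ i_1\le0,\ i_2\le0,\ i_1+i_2\ge-n\},\qquad n\ge0 .
\]
Suppose that, whenever $T_n$ is filled with ones, the rule produces
ones at all but at most $k$ sites of $T_{n+1}$. The noise can fill in
the missing sites, so every invariant measure satisfies
$\mu(\one_{T_{n+1}})\ge\eps^k\mu(\one_{T_n})$. Since $T_0$ is a single
site and $T_{4L}\supset S_{(-L,-L),L}$ for integer $L\geq 1$, we get
\begin{equation}\label{e.tri}
 \mu(\one_{S_{(-L,-L),L}})\ge\eps^{4kL+1}.
\end{equation}
To find $k$, attach to $i\in T_{n+1}$ the non-negative integers
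$r_1=-i_1$, $r_2=-i_2$ and $r_3=i_1+i_2+n+1$. Any two of them determine
$i$.

\paragraph{Example 1: The NEC model.}
The new spin at $i$ is the majority of the spins at $i+(1,0)$,
$i+(0,1)$ and $i$. These sites lie in $T_n$ when $r_1\ge1$, $r_2\ge1$
and $r_3\ge1$, respectively. The rule can therefore fail only at the
three corners of $T_{n+1}$, and (\ref{e.tri}) holds with $k=3$.

\paragraph{Example 2: The ``non-example'' of \cite{FT}.}
The new spin at $i$ is
\[
 \major\Bigl\{\min_{u\in P_1}x_{i+u},\ \min_{u\in P_2}x_{i+u},\
 \min_{u\in P_3}x_{i+u}\Bigr\},
\]
where
\[
 P_1=\{(2,0),(2,-1)\},\quad P_2=\{(0,2),(-1,2)\},\quad
 P_3=\{(0,-1),(-1,0)\}.
\]
Strips of ones become thinner under this rule, and the theorem of
\cite{FT} does not cover it. However, $i+P_j\subset T_n$ as soon as
$r_j\ge2$. The rule can fail only where two of the $r_j$ belong to
$\{0,1\}$, so (\ref{e.tri}) holds with $k=12$.

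\section{Non-nullness and spheres of ones}\label{s.null}

We recall why such bounds exclude Gibbsianness. Under a Gibbs measure
with a uniformly summable interaction, the conditional probability of a
zero at any site, given all other spins, is at least some $\delta>0$.
Conditioning on the sites of a finite set $\Lambda$ one at a time gives
\begin{equation}\label{e.vol}
 \mu(\one_\Lambda)\le(1-\delta)^{|\Lambda|}.
\end{equation}
A sphere of radius $L$ has of the order of $L^d$ sites. Hence a measure
for which $-\ln\mu(\one_{S_{0,L}})=O(L^{d-1})$ is not uniformly
non-null, and in particular not Gibbsian. Section 3 of \cite{FT}
extends this criterion to block transformations of Gibbs measures.

\section{General results}\label{s.gen}

Let $d>1$ and $\Omega=\{0,1\}^{\Z^d}$. As in \cite{FT}, a function
$f:\Omega\to\{0,1\}$ is \emph{standard} if it is monotonic, is not
constant, and depends only on the spins in a finite set
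$\Delta\subset\Z^d$. Put $\rho=\max_{u\in\Delta}\|u\|$, where
$\|\cdot\|$ is the Euclidean norm. The deterministic automaton is
\[
 (D_fx)_i=f\bigl((x_{i+u})_{u\in\Z^d}\bigr).
\]
We say that \emph{``all ones'' attracts} $D_f$ if every configuration
with finitely many zeros loses all of them after finitely many
applications of $D_f$.

A set $A\subset\Delta$ is a \emph{one-set} if $f$ equals 1 on the
configuration whose ones are exactly the sites of $A$. The family
$\One$ of one-sets is finite, contains $\Delta$ and does not contain
the empty set. By monotonicity,
\begin{equation}\label{e.rule}
 (D_fx)_i=1\iff x\equiv1\text{ on }i+A\text{ for some }A\in\One .
\end{equation}

The noise $N_\eps$ keeps the ones and changes each zero into a one,
independently, with probability $\eps$. Thus $N_\eps D_f$ is the
transition operator of the process
\begin{equation}\label{e.proc}
 x^t_i=\max\bigl\{(D_fx^{t-1})_i,\ \eta(i,t)\bigr\},\qquad t\ge1,
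\end{equation}
where the variables $\eta(i,t)\in\{0,1\}$ are independent of each other
and of $x^0$, and equal 1 with probability $\eps$.

\begin{theorem}\label{t.main}
Let $f$ be standard and suppose that ``all ones'' attracts $D_f$. There
is a constant $C$, depending only on $f$, such that for every
$\eps\in(0,1]$, every invariant measure $\mu$ of $N_\eps D_f$ and every
$L\ge1$,
\begin{equation}\label{e.main}
 \mu(\one_{S_{0,L}})\ge\eps^{\,CL^{d-1}}.
\end{equation}
In particular, no invariant measure is Gibbsian.
\end{theorem}

For comparison, let $V_p$ be the velocity of a front in the direction
$p$: the operator $D_f$ turns a half-space of ones
$\{\langle i,p\rangle\le s\}$ into $\{\langle i,p\rangle\le s+V_p\}$.
Theorem 4.1 of \cite{FT} asserts that
$-\ln\mu(\one_{S_{0,L}})=O(L^{d-1})$ under our hypotheses together with
one of the following: a) $V_p+V_{-p}\ge0$ for all $p$; b)
$V_p+V_{-p}>0$ for some $p$. Theorem \ref{t.main} contains both cases.

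The role of the triangles of Section \ref{s.ex} is played by the
sections of a cone in space-time. We write points of $\R^{d+1}$ as
$(z,t)$, with $z\in\R^d$ and $t\in\R$.

\begin{theorem}\label{t.cone}
Under the hypotheses of Theorem \ref{t.main}, there are $m\geq1$ linear
functions $\phi_1,\dots,\phi_m:\R^{d+1}\to\R$, no two of them
proportional, and one-sets $A_1,\dots,A_m$ such that:
\begin{itemize}
\item[i)] $\phi_j(u,-1)\ge0$ for every $j$ and every $u\in A_j$;
\item[ii)] the open cone $K=\{\phi_1>0,\dots,\phi_m>0\}$ contains no
point with $t=0$;
\item[iii)] $K$ contains a point $(w,1)$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{t.cone}}\label{s.cone}

\begin{lemma}[Toom]\label{l.toom}
If ``all ones'' attracts $D_f$, the convex hulls of the one-sets have
no common point.
\end{lemma}

\noindent{\bf Proof.} Suppose that $v\in\conv A$ for all $A\in\One$. We
construct an island of zeros that never disappears. For $A\in\One$ let
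\[
 Q_A=\Bigl\{\sum_{u\in A}c_u\,u:\ \sum_{u\in A}c_u=0,\ \ c_u\le1
 \text{ for all }u\in A\Bigr\}\subset\R^d .
\]
This set is bounded and contains $0$. For each $z\in Q_A$ there is
$u\in A$ with $z+u-v\in Q_A$. Indeed, choose $u$ with $c_u\le0$, raise
$c_u$ by 1, and then subtract the coefficients of a convex combination
of $A$ representing $v$. The new coefficients still have sum zero and
are at most 1.

Now form the vector sum $Q=[0,1]^d+\sum_{A\in\One}Q_A$. By changing
only the summand in $Q_A$, we see that for every $z\in Q$ and every
$A\in\One$ there is $u\in A$ with $z+u-v\in Q$. The sets
\[
 Z_t=\{i\in\Z^d:\ i+tv\in Q\},\qquad t=0,1,2,\dots,
\]
are finite, and they are non-empty because $Q\supset[0,1]^d$. If
$i\in Z_{t+1}$, then taking $z=i+(t+1)v$ shows that $i+A$ meets $Z_t$
for every $A\in\One$. So by (\ref{e.rule}), if $x$ vanishes on $Z_t$,
then $D_fx$ vanishes on $Z_{t+1}$. The configuration whose zeros are
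the sites of $Z_0$ therefore never becomes ``all ones'', a
contradiction.\qed

\medskip
To prove the theorem, choose points $y_A\in\conv A$, $A\in\One$, and
$v\in\R^d$ that minimize
\[
 \sum_{A\in\One}\|y_A-v\|^2 .
\]
For given $y_A$ the best $v$ is their mean, so the minimum is attained,
by compactness. Define
\[
 \phi_A(z,t)=\langle z+t\,y_A,\ y_A-v\rangle .
\]
These linear functions satisfy
\begin{align}
 \phi_A(u,-1)&=\langle u-y_A,\ y_A-v\rangle\ge0\quad\text{for }u\in A,
 \label{e.1}\\
 \textstyle\sum_{A}\phi_A(z,0)&=\bigl\langle z,\ \textstyle\sum_A(y_A-v)
 \bigr\rangle=0,\label{e.2}\\
 \phi_A(-v,1)&=\|y_A-v\|^2 .\label{e.3}
\end{align}
The inequality in (\ref{e.1}) holds because moving $y_A$ towards $u$
cannot bring it closer to $v$. The sum in (\ref{e.2}) vanishes because
$v$ is the mean of the $y_A$.

Discard those $A$ for which $y_A=v$, that is, $\phi_A\equiv0$. By Lemma
\ref{l.toom} some $A$ remain. For the remaining functions, (\ref{e.1}),
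(\ref{e.2}) and (\ref{e.3}) give i), ii) and iii), with $w=-v$. If two
of them are proportional, the factor is positive by iii), so one of the
two can be dropped without changing $K$.\qed

\section{Proof of Theorem \ref{t.main}}\label{s.main}

Take $\phi_j$, $A_j$, $K$ and $w$ from Theorem \ref{t.cone}, and let
$b$ be the maximum of $|\phi_j(u,-1)|$ over all $j$ and all
$u\in\Delta$. All constants below depend only on $f$.

Since $K$ is open, there is $\alpha>0$ such that $(z,1)\in K$ whenever
$\|z-w\|\le\alpha$. Given $L\ge1$, let $T=\lceil(L+d)/\alpha\rceil$ and
let $a\in\Z^d$ be a lattice point nearest to $Tw$. Every $i\in S_{a,L}$
satisfies $\|i-Tw\|\le L+d\le\alpha T$. As $K$ is a cone, it contains
$S_{a,L}\times\{T\}$. So does the finite set
\[
 W=\bigl\{(i,t)\in\Z^{d+1}:\ 0\le t\le T,\ \
 \|i-a\|\le L+\rho\,(T-t)\bigr\}.
\]
The points near the edges of the cone form the set
\[
 E=\bigl\{(i,t)\in K\cap W:\ \phi_j(i,t)\le b
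 \text{ for at least two values of }j\bigr\}.
\]

\begin{lemma}\label{l.fill}
If $\eta\equiv1$ on $E$, then $x^t_i=1$ for all $(i,t)\in K\cap W$,
whatever $x^0$ is.
\end{lemma}

\noindent{\bf Proof.} We use induction on $t$. For $t=0$ there is
nothing to prove, by ii). Let $(i,t)\in K\cap W$ with $t\ge1$. If
$(i,t)\in E$, the noise gives $x_i^t=1$. Otherwise there is $j$ such
that $\phi_k(i,t)>b$ for all $k\ne j$. For every $u\in A_j$ the point
$(i+u,t-1)$ lies in $W$, because $\|u\|\le\rho$. It also lies in $K$,
because
\[
 \phi_k(i+u,t-1)=\phi_k(i,t)+\phi_k(u,-1)>0,
\]
by i) when $k=j$ and by the choice of $b$ when $k\ne j$. By induction
$x^{t-1}\equiv1$ on $i+A_j$, and (\ref{e.rule}) gives $x^t_i=1$.\qed

\medskip
It remains to count the points of $E$. Fix $j\ne k$. Since $\phi_j$ and
$\phi_k$ are linearly independent, their coefficients at some two of
the $d+1$ coordinates form an invertible matrix. The set $W$ lies in a
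cube of side $O(L)$, so the other $d-1$ coordinates can be chosen in
$O(L^{d-1})$ ways. Once they are chosen, the inequalities
$0<\phi_j\le b$ and $0<\phi_k\le b$ confine the two remaining
coordinates to a translate of a fixed parallelogram, which holds a
bounded number of lattice points. Summing over the pairs $j,k$ gives
$|E|\le CL^{d-1}$.

By Lemma \ref{l.fill}, for every initial configuration,
\begin{equation}\label{e.unif}
 {\rm Prob}\bigl(x^T\equiv1\text{ on }S_{a,L}\bigr)\ge\eps^{|E|}
 \ge\eps^{\,CL^{d-1}} .
\end{equation}
The initial configuration is arbitrary and the dynamics commutes with
translations, so the same bound holds with $S_{0,L}$ in place of
$S_{a,L}$. If $x^0$ has an invariant law $\mu$, then $x^T$ also has law
$\mu$, and (\ref{e.main}) follows. For large $L$ this is incompatible
with (\ref{e.vol}), so $\mu$ is not Gibbsian.\qed

\section{Final notes}

\noindent{\bf Note 1.} Invariance of $\mu$ was used only at the last
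step. By (\ref{e.unif}) and the Markov property, the bound
(\ref{e.main}) holds for the law of $x^t$ at every time $t\ge T$, from
any initial measure, and $T=O(L)$.

\medskip
\noindent{\bf Note 2.} Lemma \ref{l.fill} uses only the inequality
``$\ge$'' in (\ref{e.proc}). The proof therefore covers the automata of
Note 1 in \cite{FT}, which write a one with certainty where $D_f$ does,
and with probability at least $\eps$ elsewhere. It does not cover a
noise that can also destroy ones.

\medskip
\noindent{\bf Note 3.} The measure concentrated on ``all ones'' is
always invariant. If ``all zeros'' also attracts $D_f$, as in both our
examples, Toom's stability theorem \cite{T80} provides another
invariant measure for small $\eps$, the limit of the process started
from ``all zeros''. For this measure, with $d=2$ and small $\eps$,
Ponselet \cite{Pon} proved that the probability of a connected block of
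ones decays exponentially in its diameter. Together with Theorem
\ref{t.main}, this gives $-\ln\mu(\one_{S_{0,L}})\asymp L$ for every
standard planar rule attracted by both constant configurations.

\end{document}
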